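\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\OL}{\textnormal{\textsf{OL}}}
\newcommand{\FC}{\textnormal{\textsf{FC}}}
\newcommand{\NP}{\textnormal{\textsc{NP}}}
\newcommand{\EXP}{\textnormal{\textsc{ExpTime}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\pr}{\preccurlyeq}
\newcommand{\rul}[3]{\dfrac{#1}{#2}\;{#3}}
\newcommand{\boxit}[2]{\par\medskip\noindent\fbox{\begin{minipage}{0.975\textwidth}#1 #2\end{minipage}}\par\medskip}

\title{Solving Equations in Free Lattices and in Orthologic}
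\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that solvability of equations with coefficients is decidable, and \NP-complete, in free lattices and in free ortholattices. The same holds for the positive first-order theories of lattices and of ortholattices. We also prove that admissibility of rules in orthologic is decidable and \EXP-complete, and that the universal theory of infinite free lattices is \EXP-complete. The proofs rely on two-formula sequents and on a focusing rule which builds solutions.
\end{abstract}

The word problem of a free algebra asks whether two given terms are equal. It was solved for lattices by P.~Whitman~\cite{Whi} and for ortholattices by G.~Bruns~\cite{Bru}. The next question is whether unknowns in the terms can be \emph{chosen} so that they become equal. This is the Diophantine problem, or unification with constants. G.~Makanin solved it for free groups, and went on to decide their universal and positive theories~\cite{Mak}. In free lattices even one equation $X=f(X)$ is delicate: some unary polynomials have no fixed point, and R.~Freese, J.~Je\v{z}ek and J.~B.~Nation ask which ones~\cite{FJN}.

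Equations together with one inequation describe a counter-example to the \emph{admissibility} of an inference rule. For intuitionistic logic, V.~Rybakov proved admissibility decidable, answering a question of H.~Friedman (see~\cite{Ryb}), and E.~Je\v{r}\'abek determined its complexity~\cite{Jer}. To our knowledge, decidability was not known for admissibility in orthologic (the logic of ortholattices), nor for equations with coefficients in free lattices or free ortholattices. The closest result is the recent theorem of J.~B.~Nation and G.~Paolini that the universal theory of infinite free lattices, without coefficients, is decidable~\cite{NP2}. Their full first-order theory is undecidable~\cite{NP3}.

We decide these problems and determine their complexity.
\begin{itemize}
\item A solvable system of equations with coefficients, in a free lattice or ortholattice, has a solution with polynomially many distinct sub-terms. Solvability is \NP-complete. So is validity in all lattices, or in all ortholattices, of positive sentences with arbitrary quantifier prefixes (Theorems~\ref{thmnp} and~\ref{thmpos}).
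\item Admissibility in orthologic is \EXP-complete. So are the universal theories of the free lattice and of the free ortholattice on countably many generators, with or without coefficients (Theorem~\ref{thmexp}).
\end{itemize}

Our starting point is O.~Laurent's analysis of orthologic~\cite{Lau}. He presents it as additive linear logic on two-formula sequents, extended with a single contraction-weakening rule. He then applies focusing~\cite{And}: one formula is set aside while the disjunctions of the other are decomposed in a single phase. We use the first idea to confine contraction to the root of proofs. We turn the second into a rule for formulas with unknowns. Constraints may make a focusing phase cyclic, but the whole phase can still be performed by one update of a partial solution. Since there are few two-formula sequents, few updates are needed.

\bigskip

Section~\ref{secsys} recalls the calculus \OL{} and defines constraint systems. Section~\ref{secroot} studies contraction. Section~\ref{secfc} introduces the focused system \FC{} and proves its soundness and completeness. Section~\ref{secneg} deals with inequations. Section~\ref{secdec} gives the algorithms and the matching lower bounds.

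\section{Orthologic and Constraint Systems}\label{secsys}

An \emph{ortholattice} is a bounded lattice with an order-reversing involution $\neg$ such that $x\vee\neg x=\top$. Over a countably infinite set of variables, formulas are given by:
\[
A ::= X \mid \neg X \mid \top \mid \bot \mid A\wedge A \mid A\vee A
\]
Negation is extended to all formulas by De Morgan's laws. The \emph{literals} $X$, $\neg X$ and the \emph{constants} $\top$, $\bot$ are called \emph{atomic}. The calculus of~\cite{Lau} is:
\boxit{\OL}{
\begin{gather*}
\rul{}{\vdash\neg A,A}{\textit{ax}}\qquad
\rul{\vdash A,B}{\vdash B,A}{\textit{ex}}\qquad
\rul{\vdash A,A}{\vdash A,B}{\textit{cw}}\\[2ex]
\rul{\vdash A,C}{\vdash A\vee B,C}{\vee_1}\qquad
\rul{\vdash B,C}{\vdash A\vee B,C}{\vee_2}\qquad
\rul{\vdash A,C\quad\vdash B,C}{\vdash A\wedge B,C}{\wedge}\qquad
\rul{}{\vdash\top,C}{\top}
\end{gather*}}
We write $A\leq B$ if ${}\vdash\neg A,B$ is provable, and $A\equiv B$ if $A\leq B\leq A$. We write $A\sq B$ if ${}\vdash\neg A,B$ is provable without (\textit{cw}). Negation reverses both $\leq$ and $\sq$.

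\begin{thm}[Soundness and Completeness of \OL~\cite{Lau}]
The relation $\leq$ is the order of the free ortholattice $\F$ over the variables.\qed
\end{thm}

In particular ${}\vdash A,A$ is provable if and only if $A\equiv\top$. Proofs contain only sub-formulas of their conclusion. By saturating the set of pairs of sub-formulas, we can thus decide $A\leq B$ in time polynomial in the number of \emph{distinct} sub-formulas, which we call the \emph{shared size}.

\begin{thm}[Whitman's Conditions~\cite{Whi,FJN}]
The relation $\sq$ is the order of the free bounded lattice over the literals, where $X$ and $\neg X$ are unrelated generators. Let $A=A_1\wedge\dots\wedge A_m$ and $B=B_1\vee\dots\vee B_n$ with $m,n\geq1$, and let $z,z'$ be atomic.
\begin{itemize}
\item[\textnormal{(W)}] If $A\sq B$ then $A_i\sq B$ for some $i$, or $A\sq B_j$ for some $j$.
\item[\textnormal{(P)}] If $z\sq B$ then $z\sq B_j$ for some $j$. If $A\sq z$ then $A_i\sq z$ for some $i$. If $z\sq z'$ then $z=z'$, $z=\bot$ or $z'=\top$.\qed
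\end{itemize}
\end{thm}

\begin{defi}[Constraint System]
A \emph{system} $\Sys$ is a finite set of \emph{positive constraints} $s\leq t$ and \emph{negative constraints} $s\nleq t$ between formulas. Each of its variables $X$ is declared to be an \emph{unknown} or a \emph{parameter}, and carries a number $\ell(X)\in\{0,\dots,d\}$. The \emph{level} of a formula is the largest $\ell(X)$ for a parameter $X$ occurring in it, and $0$ if there is none.

A \emph{solution} is a substitution $\sigma$ of formulas for the unknowns which makes all constraints true in $\F$, and such that $\sigma X$ has level at most $\ell(X)$ for each unknown $X$. The system is \emph{positive} if all its constraints are, and \emph{flat} if $d=0$.
\end{defi}

An equation is a pair of positive constraints, and its coefficients are formulas in the parameters. Solutions may use variables not occurring in $\Sys$. Levels serve only to handle quantifier prefixes, so the reader may first take $d=0$. We can always assume that $d$ is at most the number of variables of $\Sys$.

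A rule between sequents is \emph{admissible} if every substitution making its premises provable makes its conclusion provable. Equivalently, the flat system made of its premises and of the denial of its conclusion has no solution. For a rule \emph{with parameters}, substitutions must fix the parameters.

\begin{exa}
Consider the rule with the four premises $\top\leq\pm X\vee\pm Y$ and the conclusion $\top\leq\bot$. It is admissible, since $\F$ maps onto the two-element Boolean algebra, where the premises cannot all hold. However it fails in the ortholattice with exactly four pairwise incomparable elements $x,\neg x,y,\neg y$ between $\bot$ and $\top$.
\end{exa}

\section{Contraction at the Root}\label{secroot}

We show that, once neutral sub-formulas are erased, (\textit{cw}) is needed only at the bottom of a proof. This is a sequent form of the analysis of free ortholattices in~\cite{Bru}.

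A formula is \emph{clean} if none of its disjunctions has a disjunct equivalent to $\bot$, and none of its conjunctions has a conjunct equivalent to $\top$. We define $A^\circ=A$ for atomic $A$, and:
\[
(A\vee B)^\circ=\begin{cases}
B^\circ&\text{if }A\equiv\bot\\
A^\circ&\text{if }A\not\equiv\bot\text{ and }B\equiv\bot\\
A^\circ\vee B^\circ&\text{otherwise}
\end{cases}
\]
The definition for $\wedge$ is dual. Then $A^\circ$ is clean, $A^\circ\equiv A$, $(\neg A)^\circ=\neg A^\circ$ and $(A\vee B)^\circ\sq A^\circ\vee B^\circ$.

A formula is \emph{tame} if it is a constant, or if none of its sub-formulas is equivalent to a constant. Tame formulas are clean, and are closed under negation and sub-formulas.

\begin{lem}[Absence of Contraction]\label{lemnocw}\hfill
\begin{enumerate}
\item If $A$ is clean and $A\not\equiv\top$, no sub-formula of $A$ is equivalent to $\top$. The same holds for $\bot$.
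\item Every formula is equivalent to a tame one, with no new variable and no larger shared size.
\item If no sub-formula of $A$ is equivalent to $\bot$ and no sub-formula of $B$ is equivalent to $\top$, then $A\leq B$ implies $A\sq B$.
\end{enumerate}
\end{lem}

\begin{proof}
The first point is an induction on $A$, where cleanness handles conjunctions. For the second, take a constant if possible and $A^\circ$ otherwise. For the third, the premise ${}\vdash C,C$ of a (\textit{cw}) rule would give a sub-formula $C\equiv\top$ of $\neg A$ or of $B$.
\end{proof}

Let us write $A\lhd B$ if $A\sq T\sq B$ for some tame $T$.

\begin{prop}[Contraction at the Root]\label{proproot}
If $A$ and $B$ are clean and $A\leq B$, then $A\lhd B$ or $A\lhd\neg A$ or $\neg B\lhd B$.
\end{prop}

\begin{proof}
We first prove $\neg B\lhd B$ for clean $B\equiv\top$, by induction. Either $B=\top$, which is immediate, or $B=B_1\vee B_2$. If some $B_j\equiv\top$, we have $\neg B\sq\neg B_j\lhd B_j\sq B$. Otherwise $B_1$ and $B_2$ are tame, and $B$ is its only sub-formula equivalent to $\top$. A smallest proof of ${}\vdash B,B$ then contains no (\textit{cw}) rule, since its premise would be ${}\vdash B,B$ again. Thus $\neg B\sq B$. By (W) and contraposition, $\neg B\sq B_j\sq B$ for some $j$.

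This settles the cases $B\equiv\top$ and, dually, $A\equiv\bot$. In the remaining case, Lemma~\ref{lemnocw} shows that $A$ is tame and that $A\sq B$.
\end{proof}

We will also need a variant of the refinement property of join covers in free lattices~\cite{FJN}.

\begin{lem}[Descent]\label{lemdesc}
If $A\sq B_1\vee\dots\vee B_n$ with $n\geq 1$, and $A\nleq C$, then some sub-formula $A'$ of $A$ satisfies $A'\nleq C$ and $A'\sq B_j$ for some $j$.
\end{lem}

\begin{proof}
Take a smallest sub-formula $A'$ such that $A'\sq B_1\vee\dots\vee B_n$ and $A'\nleq C$. It is not a disjunction, since one of the disjuncts would have both properties. If it is atomic, we use (P). If it is a conjunction, neither conjunct is $\leq C$, so we conclude by minimality and (W).
\end{proof}

\section{Focused Constraint Solving}\label{secfc}

We fix a system $\Sys$. Let $P$ be the smallest set which contains $\top$ and the formulas of $\Sys$, and is closed under sub-formulas and negation. The constants and the literals of parameters are called \emph{rigid}. The letter $c$ ranges over rigid elements of $P$.

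\subsection{Diagrams and the System \FC}

A diagram is a guess of the order which a solution induces on $P$. Informally, $p\pr_i q$ says that a formula of level at most $i$ lies between $p$ and $q$ without the help of contraction.

\begin{defi}[Diagram]
Consider relations ${\pr_0}\subseteq\dots\subseteq{\pr_d}$ on $P$. We write $\pr$ for $\pr_d$, and $p\pr^*q$ if $p\pr q$ or $p\pr\neg p$ or $\neg q\pr q$. These relations form a \emph{diagram} for $\Sys$ if:
\begin{itemize}
\item[(D1)] $p\pr_i q$ implies $\neg q\pr_i\neg p$, and $p\pr q\pr_i r$ implies $p\pr_i r$;
\item[(D2)] $X\pr_{\ell(X)}X$ for each unknown $X$, and $c\pr c$ for each rigid $c$;
\item[(D3)] for rigid $c$ and $c'$: if $c\pr c'$ then $c\leq c'$; if $c\pr p\vee q$ then $c\pr p$ or $c\pr q$; if $c\pr_i q$ and $c$ has level greater than $i$ then $\top\pr q$;
\item[(D4)] $p\pr^*p$ for each $p\in P$; $p_j\pr^*p_1\vee p_2$ for each $p_1\vee p_2\in P$ and $j\in\{1,2\}$; and $s\pr^*t$ for each positive constraint $s\leq t$.
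\end{itemize}
\end{defi}

\begin{defi}[Type]
A \emph{type} of a diagram is a set $\Gamma\subseteq P$ which contains $\top$, is upward closed for $\pr$, and contains no pair $a,\neg a$. An element of $\Gamma$ is \emph{open} if it is a rigid literal, or a disjunction with neither disjunct in $\Gamma$.
\end{defi}

Each diagram determines a calculus on sequents ${}\Vdash_i p,q$, with $p,q\in P$ and $0\leq i\leq d$:
\boxit{\FC}{
\begin{gather*}
\rul{}{\Vdash_i\neg c,c}{\textit{ax}}\qquad\qquad
\rul{\Vdash_i p,q}{\Vdash_i q,p}{\textit{ex}}\qquad\qquad
\rul{\Vdash_i p,q}{\Vdash_i p,r}{\textit{mon}}\\[2ex]
\rul{\{\,\Vdash_i p,a \mid a\text{ open in }\Gamma\,\}\qquad
\{\,\Vdash_j p,b\mid j<i\text{ and }a\pr_j b\text{ for some }a\in\Gamma\,\}}{\Vdash_i p,q}{\textit{foc}}
\end{gather*}
In (\textit{ax}), $c$ is rigid of level at most $i$. In (\textit{mon}), $q\pr r$. In (\textit{foc}), $\Gamma$ is a type, $q\in\Gamma$, and $\neg p\pr_i a$ for all $a\in\Gamma$.}
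The diagram is \emph{tight} if ${}\Vdash_d\neg p,q$ is provable whenever $p\pr q$.

The (\textit{foc}) rule is modelled on the synchronous phase of~\cite{Lau}. The formula $p$ is set aside, and $\Gamma$ collects the formulas visited from the focus $q$. At a disjunction we either choose a disjunct and go on, or stop and produce a premise. The difference is that we must also follow $\pr$, which may lead back to a formula already visited.

\begin{exa}
Suppose $X\pr Y\vee Z$ and $Y\pr X$. Enlarging the value of $X$ may force us to enlarge that of $Y$, which sends us back to $X$. A type containing $X$, $Y\vee Z$ and $Y$ enlarges all three at once, and the disjunction $Y\vee Z$ is not open in it.
\end{exa}

\subsection{Soundness of \FC}

We write $A\leq_iB$ if $A\leq I\leq B$ for some formula $I$ of level at most $i$, called an \emph{interpolant}.

\begin{defi}[Approximation]
An \emph{approximation} of a diagram is a map $L$ from $P$ to formulas such that:
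\begin{center}
\begin{tabular}{ll@{\qquad}ll}
(L1)&$p\pr_i q$ implies $L(p)\leq_iL(q)$;&(L2)&$L(p)\leq\neg L(\neg p)$;\\
(L3)&$L(p\vee q)\leq L(p)\vee L(q)$;&(L4)&$L(c)\equiv c$ for rigid $c$.
\end{tabular}
\end{center}
\end{defi}

We think of $L(p)$ as a lower bound and of $\neg L(\neg p)$ as an upper bound for the value of $p$. We will raise $L$ until the two meet. Correcting a map which respects one lattice operation until it respects both is a classical device for projective lattices~\cite{McK,Kos,DS}. Here the corrections are directed by proofs in \FC.

\begin{lem}[Initial Approximation]\label{leminit}
For any diagram, $L_0(p)=\bigvee\{c\mid c\pr p\}$ is an approximation (the empty disjunction being $\bot$).
\end{lem}

\begin{proof}
If $p\pr_i q$, each $c\pr p$ satisfies $c\pr_i q$. If all these $c$ have level at most $i$, then $L_0(p)$ is an interpolant for (L1). Otherwise $\top\pr q$ by (D3), and $\top$ is one. For (L2), $c\pr p$ and $c'\pr\neg p$ give $c\pr\neg c'$, hence $c\leq\neg c'$. Conditions (L3) and (L4) follow from (D2) and (D3).
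\end{proof}

\begin{thm}[Soundness of \FC]\label{thmsound}
Let $L$ be an approximation of a tight diagram. The positive constraints of $\Sys$ have a solution $\sigma$ such that $L(p)\leq\sigma p$ for all $p\in P$. If $L=L_0$, we can take $\sigma$ of shared size $O((d+1)^2|P|^4)$.
\end{thm}

\begin{proof}
We say that ${}\Vdash_i p,q$ \emph{holds} if $\neg L(p)\leq_iL(q)$. It then keeps holding, with the same interpolant, when $L$ is raised.

We list the provable sequents, without repetition, so that each follows from earlier ones by one rule. We go through the list and raise $L$ to make each sequent hold, keeping $L$ an approximation. We store an interpolant for each sequent already treated and for each instance of (L1).

For (\textit{ax}), the interpolant is $c$. For (\textit{ex}), we negate the interpolant of the premise. For (\textit{mon}), we keep it, thanks to (L1).

Consider a (\textit{foc}) rule. For each $a\in\Gamma$ we have $\neg a\pr_i p$, so (L1) provides $I_a$ of level at most $i$ with $L(\neg a)\leq I_a\leq L(p)$. Let $E$ be the conjunction of all the $\neg I_a$ and of the interpolants of all the premises. Then $E$ has level at most $i$, and:
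\[
\neg L(p)\leq E,\qquad E\leq\neg L(\neg a)\ \text{ for }a\in\Gamma,\qquad E\leq L(a)\ \text{ for $a$ open in }\Gamma.
\]
We put $L'(a)=L(a)\vee E$ for $a\in\Gamma$, and $L'(a)=L(a)$ otherwise. The conclusion holds for $L'$, with interpolant $E$. Let us check that $L'$ is an approximation.
\begin{itemize}
\item[(L1)] Let $a\pr_j b$, with interpolant $I$. If $a\notin\Gamma$, we keep $I$. If $a\in\Gamma$ and $j\geq i$, then $b\in\Gamma$ and we take $I\vee E$. If $a\in\Gamma$ and $j<i$, the premise ${}\Vdash_j p,b$ has an interpolant $J$ with $E\leq J\leq L(b)$, and we take $I\vee J$.
\item[(L2)] The conditions for $a$ and $\neg a$ are equivalent. If $a\in\Gamma$, then $L(\neg a)$ is unchanged and $E\leq\neg L(\neg a)$.
\item[(L3)] Let $a\in\Gamma$ be a disjunction. Either $a$ is open and $L'(a)\equiv L(a)$, or $E$ is also added to one of its disjuncts.
\item[(L4)] A rigid element of $\Gamma$ is $\top$ or is open, so its value is unchanged up to $\equiv$.
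\end{itemize}

Let now $L$ denote the final approximation. By tightness, $p\pr q$ implies:
\begin{equation}\label{eqfinal}
\neg L(\neg p)\leq L(q).
\end{equation}
In particular $p\pr\neg p$ implies $L(\neg p)\equiv\top$, and $\neg q\pr q$ implies $L(q)\equiv\top$. So~\eqref{eqfinal} holds whenever $p\pr^*q$. From $p\pr^*p$ and (L2) we get $L(\neg p)\equiv\neg L(p)$. Hence $p\pr^*q$ implies $L(p)\leq L(q)$. By (D4) and (L3), $L$ preserves disjunctions, and thus conjunctions too.

We take for $\sigma X$ the interpolant stored for $X\pr_{\ell(X)}X$. It has the required level and is equivalent to $L(X)$. By induction $\sigma p\equiv L(p)$ for all $p\in P$, and the positive constraints hold by (D4).

Finally, $L_0$ and its interpolants have shared size $O(|P|^2)$. There are at most $(d+1)|P|^2$ steps. Each creates $O((d+1)|P|^2)$ new sub-formulas, counting their negations.
\end{proof}

\subsection{Completeness of \FC}\label{seccomp}

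Let $\sigma$ be a solution of $\Sys$. By Lemma~\ref{lemnocw} we can assume that each $\sigma X$ is tame. For $p\in P$ we put $\hat p=(\sigma p)^\circ$, and we define:
\[
p\pr_i q\quad\iff\quad \hat p\sq T\sq\hat q\ \text{ for some tame $T$ of level at most $i$}.
\]
For any formula $T\not\equiv\bot$, we put $\tp(T)=\{a\in P\mid T\sq\hat a\}$. This set contains $\top$, is upward closed and contains no pair $a,\neg a$.

\begin{thm}[Completeness of \FC]\label{thmcomp}
The relations defined by a solution form a tight diagram.
\end{thm}

\begin{proof}
Conditions (D1) and (D2) are immediate, and so is the first part of (D3). The second part follows from (P), since $\widehat{p\vee q}\sq\hat p\vee\hat q$. For the third, suppose $c\sq T\sq\hat q$ where the literal $c$ does not occur in $T$. Substituting $\top$ for this generator of the free bounded lattice gives $\top\sq T$. Condition (D4) follows from Proposition~\ref{proproot}.

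For tightness we prove, by induction on $i$ and then on the size of $T$:
\begin{center}
if $T$ is tame of level at most $i$ and $\neg\hat p\sq T\sq\hat q$, then ${}\Vdash_i p,q$ is provable.
\end{center}
If $T$ is rigid, then $\neg T\pr p$ and $T\pr q$, and we use (\textit{ax}), (\textit{mon}) and (\textit{ex}).

Otherwise $T$ is not equivalent to a constant. Thanks to (\textit{ex}) we may replace $(p,T,q)$ by $(q,\neg T,p)$, so we assume that $T$ is a non-rigid literal or a conjunction $T_1\wedge T_2$. We apply (\textit{foc}) with $\Gamma=\tp(T)$. The side conditions are witnessed by $T$, and it remains to prove the premises.
\begin{itemize}
\item Let $a$ be open in $\Gamma$. If $a=a_1\vee a_2$, then $\hat a$ is neither $\hat a_1$ nor $\hat a_2$, since $a_1,a_2\notin\Gamma$. So $T\sq\hat a=\hat a_1\vee\hat a_2$, while $T\not\sq\hat a_1$ and $T\not\sq\hat a_2$. If $a$ is a rigid literal, then $T\sq\hat a=a$. In both cases (P) shows that $T$ is not a non-rigid literal, and then (W) or (P) gives $T_k\sq\hat a$ for some $k$. Since $\neg\hat p\sq T_k$, the induction hypothesis for $T_k$ gives ${}\Vdash_i p,a$.
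\item Let $a\in\Gamma$ and $a\pr_j b$ with $j<i$, witnessed by $T'$. Then $\neg\hat p\sq T\sq\hat a\sq T'\sq\hat b$, and the induction hypothesis for $j$ gives ${}\Vdash_j p,b$.\qedhere
\end{itemize}
\end{proof}

Together with Lemma~\ref{leminit} and Theorem~\ref{thmsound}, this gives:

\begin{prop}[Small Solutions]\label{propsmall}
A positive system is solvable if and only if it has a tight diagram. It then has a solution of shared size $O((d+1)^2|P|^4)$.\qed
\end{prop}

\section{Negative Constraints}\label{secneg}

If $L(s)\nleq\neg L(\neg t)$, every solution above $L$ satisfies $s\nleq t$. Since Theorem~\ref{thmsound} applies to \emph{any} approximation, negative constraints only affect the choice of the initial one. We describe this choice by a finite game, which we will use again for the lower bound.

\subsection{Arenas}

\begin{defi}[Arena]
An \emph{arena} is a finite set $\N$ of \emph{nodes}. Each node $\alpha$ has a finite non-empty set $Z(\alpha)$ of atomic formulas other than $\bot$, and a family of \emph{demands}, which are subsets of $\N$. Nodes $\alpha$ and $\beta$ are \emph{compatible} if there is no $z\in Z(\alpha)$ with $\neg z\in Z(\beta)$.

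For $\G\subseteq\N$, let $W(\G)$ be the least relation on $\N$ which contains $(\alpha,\beta)$ whenever:
\begin{itemize}
\item $\alpha$ and $\beta$ are compatible;
\item each demand of $\alpha$ contains some $\alpha'\in\G$ with $(\alpha',\beta)\in W(\G)$;
\item each demand of $\beta$ contains some $\beta'\in\G$ with $(\alpha,\beta')\in W(\G)$.
\end{itemize}
We call such $\alpha'$ and $\beta'$ \emph{answers}. Let $\G_0=\emptyset$ and $\G_{i+1}=\{\alpha\mid(\alpha,\alpha)\in W(\G_i)\}$. The elements of $\G_\infty=\bigcup_i\G_i$ are \emph{viable}. Two nodes are \emph{linked} if they are viable and related by $W(\G_\infty)$.
\end{defi}

The relation $W(\G)$ is symmetric and increases with $\G$. Thus the $\G_i$ increase, $\G_\infty=\G_{|\N|}$, and linked pairs can be computed in time polynomial in the size of the arena. The definition of $W$ reflects condition (W), and viability reflects the (\textit{cw}) rule.

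\begin{prop}[Realisation]\label{propreal}
In any arena there are formulas $V_\alpha$, for $\alpha$ viable, such that:
\begin{enumerate}
\item $V_\alpha\leq z$ for each $z\in Z(\alpha)$;
\item $V_\alpha\leq\bigvee\{V_{\alpha'}\mid\alpha'\in D\text{ viable}\}$ for each demand $D$ of $\alpha$;
\item $V_\alpha\nleq\neg V_\beta$ whenever $\alpha$ and $\beta$ are linked.
\end{enumerate}
Moreover $V_\alpha$ is built with $\wedge$ and $\vee$ from the elements of the sets $Z(\alpha')$, for $\alpha'$ equal to $\alpha$ or reachable from it through demands.
\end{prop}

\begin{proof}
We unfold demands to a finite depth, in the manner of R.~McKenzie's limit tables~\cite{McK}. Let $N=|\N|^2$, and let $h(\alpha)$ be the least $i$ such that $\alpha\in\G_i$. For viable $\alpha$ and $k\geq Nh(\alpha)$, we define:
\[
U_{\alpha,k}=\bigwedge Z(\alpha)\ \wedge\bigwedge_{D\text{ demand of }\alpha}\ \bigvee\{U_{\alpha',k-1}\mid\alpha'\in D\text{ viable},\ Nh(\alpha')\leq k-1\}.
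\]
Each demand of $\alpha$ meets $\G_{h(\alpha)-1}$, so the disjunctions are non-empty.

Let $W^r(\G)$ be the $r$-th stage of the inductive definition, with $W^0(\G)=\emptyset$ and $W^N(\G)=W(\G)$. Suppose that $(\alpha,\beta)\in W^r(\G_i)$, that $k,l\geq Ni+r$, and that $U_{\alpha,k}$ and $U_{\beta,l}$ are defined. We prove by induction on $r$:
\begin{equation}\label{eqclaim}
U_{\beta,l}\not\sq\neg z\ \text{ for all }z\in Z(\alpha),\qquad\text{and}\qquad U_{\alpha,k}\not\sq\neg U_{\beta,l}.
\end{equation}
Answers belong to $\G_i$ and $k-1,l-1\geq Ni$, so they do appear in the disjunctions above.

If $U_{\beta,l}\sq\neg z$, then by (P) one of its conjuncts is $\sq\neg z$. For an element of $Z(\beta)$, this contradicts compatibility. For the conjunct of a demand with answer $\beta'$, we get $U_{\beta',l-1}\sq\neg z$, against the induction hypothesis.

If $U_{\alpha,k}\sq\neg U_{\beta,l}$, then by (W), up to exchanging $\alpha$ and $\beta$, some conjunct of $U_{\alpha,k}$ is $\sq\neg U_{\beta,l}$. We have just excluded the elements of $Z(\alpha)$. For a demand with answer $\alpha'$, we get $U_{\alpha',k-1}\sq\neg U_{\beta,l}$, against the induction hypothesis. This proves~\eqref{eqclaim}.

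Taking $\beta=\alpha$, $i=h(\alpha)-1$ and $r=N$, we obtain $U\not\sq\neg U$ for each of our formulas $U=U_{\alpha,k}$. Every sub-formula $C$ of one of them satisfies $U\sq C$ for some such $U$, so $C\not\sq\neg C$. It follows that no such $C$ is equivalent to $\bot$. Indeed, a smallest proof among those of all the sequents ${}\vdash\neg C,\neg C$ could not contain a (\textit{cw}) rule.

Let $K=N|\N|+N$ and $V_\alpha=\bigvee\{U_{\alpha,k}\mid Nh(\alpha)\leq k\leq K\}$. The first two points hold by construction. If $\alpha$ and $\beta$ are linked, then $U_{\alpha,K}\not\sq\neg U_{\beta,K}$ by~\eqref{eqclaim}. Lemma~\ref{lemnocw} gives $U_{\alpha,K}\nleq\neg U_{\beta,K}$, hence the third point.
\end{proof}

\subsection{The Arena of a Diagram}

Consider a diagram for a flat system. We put $z_c=c$ for rigid $c$. To every other pair $\{p,\neg p\}\subseteq P$ we give its own fresh variable, whose two literals we call $z_p$ and $z_{\neg p}$.

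The nodes of the arena are the types, with $Z(\Gamma)=\{z_p\mid p\in\Gamma\}$. Each open disjunction $a_1\vee a_2$ of $\Gamma$ gives one demand: the set of types containing $a_1$ or $a_2$.

\begin{thm}[Solvability of Flat Systems]\label{thmflat}
A flat system is solvable if and only if it has a tight diagram such that, for each negative constraint $s\nleq t$, there are linked types $\Gamma\ni s$ and $\Delta\ni\neg t$.
\end{thm}

\begin{proof}
Given such a diagram, we use Proposition~\ref{propreal} to define:
\[
L(p)=L_0(p)\vee\bigvee\{V_\Gamma\mid\Gamma\text{ viable and }p\in\Gamma\}.
\]
We check that $L$ is an approximation, knowing that $L_0$ is one. Since $d=0$, (L1) is monotonicity, which holds because types are upward closed. For (L2), if $p\in\Gamma$ and $\neg p\in\Delta$, then $V_\Gamma\leq z_p\leq\neg V_\Delta$. If $p\in\Gamma$ and $c\pr\neg p$, then $\neg c\in\Gamma$ and $V_\Gamma\leq\neg c$. The remaining mixed case is symmetric. For (L3), a disjunction in $\Gamma$ either has a disjunct in $\Gamma$, or gives a demand, to which the second point of Proposition~\ref{propreal} applies. For (L4), $c\in\Gamma$ implies $V_\Gamma\leq c$.

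Theorem~\ref{thmsound} now solves the positive constraints by some $\sigma$ above $L$. For a negative constraint with its linked types, $\sigma s\leq\sigma t$ would give $V_\Gamma\leq\sigma s\leq\sigma t\leq\neg V_\Delta$, which is false.

Conversely, take a solution and its tight diagram from Section~\ref{seccomp}. Let $T$ and $T'$ have no sub-formula equivalent to $\bot$, and let $\G$ contain the types of all their proper sub-formulas. We prove by induction on the sum of their sizes:
\[
T\nleq\neg T'\quad\Longrightarrow\quad(\tp(T),\tp(T'))\in W(\G).
\]
The two types are compatible, since otherwise $T\sq\hat p\sq\neg T'$ for some $p$. If $a_1\vee a_2$ is open in $\tp(T)$, then $T\sq\hat a_1\vee\hat a_2$. Lemma~\ref{lemdesc} gives a sub-formula $T''$ of $T$ with $T''\nleq\neg T'$ and $a_j\in\tp(T'')$ for some $j$. It is a proper sub-formula because $a_j\notin\tp(T)$. By the induction hypothesis, $\tp(T'')$ is an answer. Demands of $\tp(T')$ are treated symmetrically.

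Since $T\not\equiv\bot$ means $T\nleq\neg T$, an induction on $T$ shows that all these types are viable. Hence $\tp(T)$ and $\tp(T')$ are linked whenever $T\nleq\neg T'$. For a negative constraint $s\nleq t$, the formulas $\hat s$ and $\neg\hat t$ are clean and not equivalent to $\bot$. By Lemma~\ref{lemnocw} we can take them as $T$ and $T'$.
\end{proof}

\section{Decision Problems}\label{secdec}

\subsection{From Lattices to Ortholattices}

A \emph{lattice formula} is built from variables with $\wedge$ and $\vee$ only. Such formulas are tame, as the two constant Boolean valuations show. So $\leq$ and $\sq$ agree on them, and they form the free lattice over the variables. A \emph{lattice system} uses only lattice formulas, and a \emph{lattice solution} takes only lattice formulas as values.

\begin{lem}\label{lemlat}
Let $\Sys$ be a lattice system which is positive or flat. Let $M$ and $J$ be the conjunction and the disjunction of all its variables. Then $\Sys$ has a lattice solution if and only if it has a solution $\sigma$ with $\sigma M\not\equiv\bot$ and $\sigma J\not\equiv\top$.
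\end{lem}

\begin{proof}
A lattice solution has these properties. Conversely, we take all $\sigma X$ tame. Every lattice formula $p$ in the variables of $\Sys$ satisfies $\sigma M\leq\sigma p\leq\sigma J$, so $\sigma p$ is not equivalent to a constant. All these $\sigma p$ are therefore tame and contain no constant. By Lemma~\ref{lemnocw}, $\sigma$ solves $\Sys$ in the free lattice over the literals.

If $\Sys$ is positive, we replace each literal $\neg X$ by $X$, which preserves inequalities and levels. If $\Sys$ is flat, we rename literals injectively into variables, fixing the parameters.
\end{proof}

\begin{prop}[Reduction to Ortholattices]\label{propred}
For each of the following classes, the existence of a lattice solution for a lattice system of the class reduces in polynomial time to the solvability of a system of the same class:
\begin{enumerate}
\item positive systems;
\item flat systems;
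\item flat systems with no parameter and exactly one negative constraint.
\end{enumerate}
\end{prop}

\begin{proof}
In the first case we add a new parameter $X_0$ of level $0$. With $\Pi$ the set of all parameters, we add $\bigwedge\Pi\leq X\leq\bigvee\Pi$ for each unknown $X$. A lattice solution satisfies these constraints once the non-parameters in its values are replaced by $X_0$. Conversely, Lemma~\ref{lemlat} applies to any solution of the new system.

In the second case we add $M\nleq\bot$ and $\top\nleq J$.

In the third case we take new unknowns $Y$ and $Y'$, and we replace $s\nleq t$ by:
\[
s\wedge Y\wedge(Y'\vee\neg J)\ \nleq\ t\vee Y'\vee(Y\wedge\neg M).
\]
A solution of the new system satisfies $s\nleq t$, $J\not\equiv\top$ and $M\not\equiv\bot$, so Lemma~\ref{lemlat} applies.

Conversely, take a lattice solution $\sigma$ whose values avoid $Y$ and $Y'$, and let it fix these two variables. Let $A$ and $B$ be the images of the two sides. The constant Boolean valuations show that no sub-formula of $A$ is equivalent to $\bot$, and none of $B$ to $\top$. So it is enough to prove $A\not\sq B$, and we may give independent values to the literals.
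\begin{itemize}
\item We have $\sigma s\not\sq B$, as we see by setting $Y$ and $Y'$ to $\bot$.
\item We have $Y\not\sq B$, by making $Y$ true and all other literals false.
\item We have $Y'\vee\neg\sigma J\not\sq B$, by making exactly the negated variables true.
\end{itemize}
Dually, $A$ is below none of the three disjuncts of $B$. We conclude by (W).
\end{proof}

\subsection{Equations and Positive Sentences}

\begin{thm}[Equations with Coefficients]\label{thmnp}
Solvability of positive systems is \NP-complete, and so is the existence of a lattice solution for positive lattice systems. Solvability of finite sets of equations with coefficients is \NP-complete in every free lattice and every free ortholattice on at least two (and at most countably many) generators. In all these cases, solvable instances have solutions of polynomial shared size.
\end{thm}

\begin{proof}
By Proposition~\ref{propsmall} we can guess a solution of polynomial shared size, and we check it in polynomial time. For lattices we use Proposition~\ref{propred}, noting that the transformations of Lemma~\ref{lemlat} do not increase shared size. For a given set of generators, it remains to replace the other variables of a solution by one generator, which preserves equations.

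For hardness, take a Boolean formula in conjunctive normal form and two parameters $A$ and $B$. For each Boolean variable we take two unknowns $X$ and $\bar X$, standing for its two literals, with equations $X\vee\bar X=A$ and $X\wedge\bar X=A\wedge B$. We require the disjunction corresponding to each clause to equal $A$. A satisfying assignment gives a solution with values $A$ and $A\wedge B$. A solution gives a satisfying assignment through any Boolean valuation making $A$ true and $B$ false.
\end{proof}

In particular, one can decide whether a unary polynomial of a free lattice has a fixed point, which is an algorithmic answer to the question of~\cite{FJN}.

A first-order sentence is \emph{positive} if it consists of a quantifier prefix followed by a combination of equations by ``and'' and ``or''. Its translation into levels follows F.~Baader and K.~Schulz~\cite{BS}.

\begin{thm}[Positive Theories]\label{thmpos}
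Validity of positive sentences in all lattices is \NP-complete. So is their validity in all ortholattices.
\end{thm}

\begin{proof}
We see the $i$-th universal variable as a parameter of level $i$. We see an existential variable $X$ as an unknown, where $\ell(X)$ counts the universal quantifiers before it. We claim that the sentence is valid if and only if some set of its equations, sufficient to make its matrix true, has a solution (a lattice solution in the case of lattices).

A solution provides Skolem functions in every algebra, once its extra variables are given fixed values. Conversely, we evaluate a valid sentence in the free algebra over all the variables. We instantiate each universal quantifier with a variable not used in the formulas chosen so far. After a permutation of variables, the existential witnesses form a solution of the equations they make true.

We can thus guess the set of equations and apply Theorem~\ref{thmnp}. The hardness proof of that theorem gives sentences with prefix $\forall A\,\forall B\,\exists^*$.
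\end{proof}

For comparison, in Boolean algebras unification with constants is $\Pi_2^p$-complete, and it becomes \textsc{PSpace}-complete with levels~\cite{Baa}.

\subsection{Admissible Rules and Universal Sentences}

Our lower bound starts from the following game. We are given an alphabet $\Sigma$, a subset $\Sigma_f\subsetneq\Sigma$, an initial word $w^0\in\Sigma^n$, and relations $R^m_{ij}\subseteq\Sigma^2$ for $m\in\{0,1\}^2$ and $1\leq i,j\leq n$. For $w,w'\in\Sigma^n$, we write $w\to_m w'$ if $(w_i,w'_j)\in R^m_{ij}$ for all $i,j$. A word $w$ is \emph{final} if $w_1\in\Sigma_f$. Inductively, $w$ is \emph{winning} if it is final, or if for each $b\in\{0,1\}$ there are $e\in\{0,1\}$ and a winning $w'$ with $w\to_{(b,e)}w'$.

\begin{lem}\label{lemgame}
Deciding whether $w^0$ is winning is \EXP-hard.
\end{lem}

\begin{proof}
Every language in \EXP{} is accepted by an alternating machine in polynomial space~\cite{CKS}. We can assume that it uses cells $1,\dots,n$, moves its head at each step, and has exactly two transitions for each non-halting state and scanned symbol.

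We code a configuration by the word whose $i$-th letter records the state, the head position, the scanned symbol and the content of cell $i$. The set $\Sigma_f$ consists of the letters with an accepting state. The label $m=(b,e)$ selects transition $b$ in a universal state and transition $e$ in an existential one. We put $(\gamma,\delta)$ in $R^m_{ij}$ if the state of $\gamma$ is non-halting and, for the transition selected from $\gamma$:
\begin{itemize}
\item $\delta$ records the new state and the new head position;
\item if $i=j$, then $\delta$ records the new content of cell $j$;
\item if the new head position is $i$, the scanned symbol of $\delta$ is the cell content of $\gamma$.
\end{itemize}
The code of a non-halting configuration has exactly one $\to_m$-successor, the code of the selected next configuration. The code of a halting one has none. So a code is winning exactly when the machine accepts from it.
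\end{proof}

\begin{prop}[Lower Bound]\label{prophard}
The existence of a lattice solution is \EXP-hard for flat lattice systems with no parameter and exactly one negative constraint.
\end{prop}

\begin{proof}
We use unknowns $E_t$, $X_{t,m}$ and $X_{t,m,i,\gamma}$, where the \emph{time} $t$ is read modulo $6$, $m\in\{0,1\}^2$, $1\leq i\leq n$ and $\gamma\in\Sigma$. Let $m_0=(0,0)$ and:
\[
O_t=\bigwedge_{b\in\{0,1\}}\bigl(E_t\vee X_{t+2,(b,0)}\vee X_{t+2,(b,1)}\bigr).
\]
The constraints are, for all values of the indices:
\begin{align}
X_{t,m}&=\textstyle\bigvee_{\gamma}X_{t,m,i,\gamma}\tag{C1}\\
X_{t,m}&\leq O_t\tag{C2}\\
X_{t,m}&\leq\neg X_{t+3,m'}\tag{C3}\\
E_t&\leq\neg X_{t+1,m,1,\gamma}&&\text{if }\gamma\notin\Sigma_f\tag{C4}\\
X_{t,m,i,\gamma}&\leq\neg X_{t+1,m',j,\delta}&&\text{if }(\gamma,\delta)\notin R^{m'}_{ij}\tag{C5}\\
O_0&\nleq\textstyle\neg\bigwedge_iX_{1,m_0,i,w^0_i}\tag{C6}
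\end{align}
We call (C3)--(C5) \emph{conflicts}. Each relates an even time and an odd time. Substituting $\neg X$ for each unknown $X$ of odd time, and taking contrapositives where needed, gives a lattice system. Its lattice solutions correspond to the \emph{polarised} solutions of (C1)--(C6): those with lattice formulas at even times and negations of lattice formulas at odd times. By Lemma~\ref{lemgame}, it is enough to show that a polarised solution exists if and only if $w^0$ is winning.

\medskip\noindent\emph{From a solution to a win.}
Let $\sigma$ be a polarised solution, and suppose that $w^0$ is not winning. The formulas below are lattice formulas or their negations, so $\leq$ and $\sq$ agree on them. We build formulas $T_0,T_1,\dots$ such that:
\begin{itemize}
\item $T_t\leq\sigma O_t$, $T_t\nleq\neg T_{t+1}$, and $T_{t+2}$ is a sub-formula of $T_t$;
\item for $t\geq1$, there are a label $m$ and a non-winning word $w$ with $T_t\leq\sigma X_{t,m,i,w_i}$ for all $i$.
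\end{itemize}
We start with $T_0=\sigma O_0$ and $T_1=\bigwedge_i\sigma X_{1,m_0,i,w^0_i}$. For $t\geq1$, the condition $T_t\leq\sigma O_t$ follows from the second point by (C1) and (C2).

Suppose $T_t$ and $T_{t+1}$ are built, and let $w$ be the word of $T_{t+1}$. It is not final, so $\sigma E_t\leq\neg T_{t+1}$ by (C4). There is also a $b$ such that no $\to_{(b,e)}$-successor of $w$ is winning, for either $e$. We apply Lemma~\ref{lemdesc} to $T_t$ and to the conjunct $b$ of $\sigma O_t$. It gives $m'=(b,e)$ and a sub-formula $T$ of $T_t$ such that $T\leq\sigma X_{t+2,m'}$ and $T\nleq\neg T_{t+1}$.

Let $T_{t+2}$ be a smallest such $T$. For each $j$, Lemma~\ref{lemdesc} applied to (C1) gives, by minimality, a letter $w'_j$ with $T_{t+2}\leq\sigma X_{t+2,m',j,w'_j}$. Since $T_{t+2}\nleq\neg T_{t+1}$, (C5) forces $w\to_{m'}w'$. So $w'$ is not winning, and the construction goes on.

Chains of sub-formulas are eventually constant, so $T_{t+3}=T_{t+1}$ for some $t\geq1$. Then (C1) and (C3) give $T_t\leq\neg T_{t+3}=\neg T_{t+1}$, a contradiction.

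\medskip\noindent\emph{From a win to a solution.}
We define an arena with three kinds of nodes:
\begin{itemize}
\item $\varepsilon_t$, of time $t$, which \emph{owns} the unknown $E_t$;
\item $(t,m,w)$, of time $t$, which owns $X_{t,m}$ and all the $X_{t,m,i,w_i}$;
\item $\omega$, of time $0$, which owns nothing.
\end{itemize}
The nodes $\varepsilon_t$ have no demand. Every other node of time $t$ has, for each $b$, the demand made of $\varepsilon_t$ and of all the nodes $(t+2,(b,e),w')$.

Each conflict $\kappa$ receives a fresh variable $z_\kappa$. If $\alpha$ owns an unknown of $\kappa$, we put $z_\kappa$ in $Z(\alpha)$ when the time of $\alpha$ is even, and $\neg z_\kappa$ when it is odd. The set $Z(\omega)$ consists of one more fresh variable. Two nodes are thus compatible exactly when no conflict relates their unknowns. Nodes of the same parity are compatible, so $\varepsilon_t\in\G_1$. Answering all demands with $\varepsilon_t$ shows that every node is in $\G_2$.

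We put $\sigma X=\bigvee\{V_\alpha\mid\alpha\text{ owns }X\}$. By Proposition~\ref{propreal}, $\sigma$ is polarised, satisfies (C1)--(C5), and $V_\omega\leq\sigma O_0$. For (C6) it is enough that $\omega$ and $(1,m_0,w^0)$ be linked.

Any two nodes $\varepsilon_t$ and $\varepsilon_{t'}$ are linked. Every node of time $t$ is linked with $\varepsilon_{t+1}$, since they are compatible and $\varepsilon_t$ answers all demands. We now prove, by induction on the winning word $w$, that $\beta=(t+1,m,w)$ is linked with every node $\alpha$ of time $t$ compatible with it. The demands of $\beta$ are answered by $\varepsilon_{t+1}$. Consider the demand $b$ of $\alpha$, if $\alpha$ has demands.
\begin{itemize}
\item If $w$ is final, we answer $\varepsilon_t$. It is compatible with $\beta$, and linked with it because $\varepsilon_{t+1}$ answers the demands of $\beta$.
\item Otherwise $w\to_{(b,e)}w'$ for some $w'$ which is winning at an earlier stage. We answer $(t+2,(b,e),w')$. This node is compatible with $\beta$, hence linked with it by the induction hypothesis.
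\end{itemize}
Since $\omega$ is compatible with every node, this concludes the proof.
\end{proof}

\begin{thm}[Admissibility and Universal Theories]\label{thmexp}
The following problems are \EXP-complete, with or without parameters:
\begin{enumerate}
\item admissibility of rules between sequents in orthologic;
\item truth of universal sentences in the free ortholattice $\F$;
\item truth of universal sentences, or just of quasi-identities, in the free lattice on a countably infinite set.
\end{enumerate}
\end{thm}

\begin{proof}
A flat system has at most $2^{|P|^2}$ diagrams, each with at most $2^{|P|}$ types. For each diagram, we compute the provable sequents of \FC{} and the linked pairs in time $2^{O(|P|)}$. By Theorem~\ref{thmflat}, solvability is decidable in time $2^{O(|P|^2)}$.

A universal sentence fails exactly when some truth assignment to its atoms falsifies its matrix and defines a solvable flat system (we first write equations as pairs of inequalities). This gives the upper bounds, using the second case of Proposition~\ref{propred} for lattices.

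A lattice system with one negative constraint is the denial of a quasi-identity, and \EXP{} is closed under complement. The lower bounds thus follow from Proposition~\ref{prophard} and from the third case of Proposition~\ref{propred}.
\end{proof}

The free lattice on three generators contains a free lattice on infinitely many~\cite{Whi}. Without parameters, the third point therefore applies to every infinite free lattice, and gives the exact complexity of the theory decided in~\cite{NP2}.

\section{Conclusion}

We have decided equations with coefficients, positive sentences and admissible rules for lattices and ortholattices, with matching complexity bounds. Validity of a rule in all ortholattices is decidable in polynomial time~\cite{GK}. By Theorem~\ref{thmexp} and the time hierarchy theorem, admissibility in orthologic is thus strictly harder than derivability, without any complexity assumption.

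One case is not covered: negative constraints together with parameters over a \emph{fixed finite} set of generators. The fresh variables of Section~\ref{secneg} matter there. For instance $A\wedge B<X<A$ has no solution in the free lattice on $A$ and $B$, but has the solution $A\wedge(B\vee C)$ once a third generator $C$ is available. This case involves the theory of covers in free lattices~\cite{FJN}, and we leave it open. It would also be interesting to extract from \FC{} and from arenas an explicit basis for the admissible rules of orthologic.

\end{document}
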